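\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\LR}{|L|_{\RR}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title{Sweeping classes and curves with real nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

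\begin{abstract}
The Severi degree of a line bundle $L$ on a surface counts the $\delta$-nodal
curves in $|L|$ through $\dim|L|-\delta$ general points. For real data,
Welschinger's invariants produce real solutions in genus zero, but his count is
not invariant in positive genus. We give a topological method that produces real
solutions all of whose nodes are real, and that works when $\delta$ is
proportional to $\dim|L|$. In the plane it suffices that $8\delta$ of the points
are real. For totally real configurations this covers all $\delta\le d(d+3)/18$
in degree $d$. On $\PP^1\times\PP^1$ it suffices that $\delta$ of the points are
real, and this bound is sharp. These curves are allowed to be reducible. On real
K3 and abelian surfaces of Picard number one with a torus in the real part, we
obtain irreducible real curves in the upper half of all genera. The proof is a
Lusternik--Schnirelmann argument on the stratification of $|L|$ by genus. In the
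plane it starts from a cycle of curves made of pseudolines.
\end{abstract}
\maketitle

\section{Introduction}

Call a curve \emph{$\delta$-nodal} if it is reduced and its singular locus
consists of $\delta$ ordinary nodes. It may be reducible. A general set $P$ of
$d(d+3)/2-\delta$ points of $\PP^2$ lies on finitely many $\delta$-nodal curves
of degree $d$, and their number is the \emph{Severi degree} $N^{d,\delta}$.
Suppose that $P$ is a \emph{real configuration}, that is, invariant under complex
conjugation. The basic question of the real theory is whether one of these curves
must be real.

For irreducible rational curves Welschinger \cite{We} found a signed count of the
real solutions which depends only on $d$ and on the number of real points of $P$.
Itenberg, Kharlamov and Shustin \cite{IKS} proved that it is positive when all
points are real. They also showed that the same count is not invariant in genus
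one, and left the case of positive genus open; see also \cite{Ga}. The refined
Severi degrees $N^{d,\delta}(y)$ of \cite{GS,BG2}, which Block and G\"ottsche
\cite{BG1} compute on a Fock space, give this signed count at $y=-1$. But they do
so only for special $P$, and in positive genus they give no lower bound for the
other configurations beyond the parity of $N^{d,\delta}$. For $\delta=1$ a lower
bound follows from the Euler characteristic of a pencil \cite{DK},
\cite[Section~4]{IKS}. Shustin \cite{Sh} has defined invariants of positive genus
for del Pezzo surfaces whose real part is disconnected.

We prove the existence of real solutions without using a signed count, for a
number of nodes that grows quadratically with the degree. Moreover every node of
the curves we find is real. For the plane and the hyperboloid, that is,
$\PP^1\times\PP^1$ with its standard real structure, the result reads as follows.

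\begin{theorem}\label{intro}
\leavevmode
\begin{enumerate}
\item Let $P$ be a general real configuration of $d(d+3)/2-\delta$ points of
$\PP^2$, at least $8\delta$ of which are real. Then $P$ lies on a real
$\delta$-nodal curve of degree $d$ all of whose nodes are real. In particular, for
$\delta\le d(d+3)/18$ this holds for every general configuration of real points.
\item Let $a,b\ge1$, and let $P$ be a general real configuration of
$ab+a+b-\delta$ points of the hyperboloid, at least $\delta$ of which are real.
Then $P$ lies on a real $\delta$-nodal curve of bidegree $(a,b)$ all of whose nodes
are real. For every $\delta\ge1$ this statement is false with $\delta-1$ real
points.
\end{enumerate}
\end{theorem}

The word general refers to a Zariski open condition, so the theorem applies in
every chamber of the space of real configurations. The full result,
Theorem~\ref{main}, has a finer bound in the plane and applies to other real
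surfaces.

We do not settle the question left open in \cite{IKS}, which concerns
\emph{irreducible} curves of every genus. Our plane curves are irreducible if
$\delta\le d-2$, and also if $\delta=\binom e2$ with $e<d$ and $e\equiv d\pmod 2$.
For other $\delta$ we cannot exclude that they are reducible. Reducible real
solutions can be assembled from curves of lower degree, but that construction
does not force the components to meet in real points. On K3 and abelian surfaces
of Picard number one the difficulty is absent, and there we obtain irreducible
curves (Corollary~\ref{K3}).

The idea of the proof is the following. The real curves in $|L|$ form a projective
space $\RP^M$. Let $w$ be the generator of its first cohomology modulo $2$. Along
a loop on which $w$ is nonzero, the curves sweep out the real surface. If the
geometric genus is constant along the loop, the sweeping is done by a family of
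circles. A circle that is held at one point of a torus, or at two points of
$\RP^2$, cannot sweep out the surface modulo $2$. This gives a relation in
cohomology with supports, which says that after a few real point conditions the
next factor $w$ in $w^M\ne0$ forces a further node. On a torus each node costs one
real point. In the plane it costs about $2\sqrt{2\delta}$ points, which is too
much. We therefore obtain all but $O(\sqrt\delta)$ of the nodes at no cost, from a
cycle of curves that contain an arrangement of pseudolines.

The use of powers of $w$ to detect complicated members in a family of cycles is
due to Gromov \cite{Gr} and Guth \cite{Gu}, and we borrow it from them. Sweepouts
of $\RP^2$ by pairs of lines appear in \cite{AMN}. The numbers $\binom e2$ with $e$
even are those at which the widths of the round $\RP^2$ jump \cite{MK}. We use no
result of min-max theory.

Section~\ref{background} collects what we need on equigeneric families and their
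real parts. Section~\ref{theorems} contains the main theorems and the proofs of
their corollaries. The cycle of pseudoline curves is constructed in
Section~\ref{pseudolines}. In Section~\ref{sweeping} we establish the relations
between sweeping classes and prove the main theorems.

\section{Background}\label{background}

Throughout, $S$ is a smooth, geometrically connected projective surface over $\RR$
and $L$ is a line bundle over $\RR$. We write $|L|$ for the complex linear system,
$M$ for its dimension, $\LR\cong\RP^M$ for its real part, and $p_a$ for the
arithmetic genus of its members. Homology and cohomology have coefficients in
$\mathbb Z/2$, and $w$ is the first Stiefel--Whitney class of $\cO(1)$ on $\LR$.

\subsection{The cogenus}
Let $C=\sum m_iC_i\in|L|$, with $C_i$ integral of geometric genus $g_i$. We put
\[
\varepsilon(C):=\sum_i m_i(1-g_i),\qquad \delta(C):=p_a-1+\varepsilon(C),
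\]
and call $\delta(C)$ the \emph{cogenus} of $C$. If $C$ is reduced, this is the sum
of the $\delta$-invariants of its singular points. Let
\[
W_k:=\{C\in|L| : \delta(C)\ge k\}.
\]

\begin{lemma}\label{limits}
Let $C^{(n)}$ be curves of cogenus $k$ converging to $C$ in $|L|$. Then
$\delta(C)\ge k$. If $\delta(C)=k$, then along a subsequence the normalization map
of each irreducible component of $C^{(n)}$ converges to a stable map with smooth
irreducible domain.
\end{lemma}

\begin{proof}
We pass to a subsequence along which the components have constant classes,
multiplicities and genera, and their normalization maps converge as stable maps
\cite{FP}. Let $f:D\to S$ be one of the limits and $g$ its arithmetic genus. Let
$D_1,\dots,D_s$ be the normalizations of the components of $D$ that are not
contracted. By the Riemann--Hurwitz formula
\[
\varepsilon(f_*D)\ge\sum_{\alpha=1}^s\bigl(1-g(D_\alpha)\bigr)\ge s-g\ge 1-g.
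\]
Equality throughout forces $s=1$ and $g(D_1)=g$, and then $D=D_1$ by stability.
Since $\varepsilon$ is additive, both claims follow.
\end{proof}

The set $W_k$ is constructible, so by the lemma it is Zariski closed.

\subsection{Regular linear systems}
We call a curve \emph{admissible} if it is reduced. If $S$ is the hyperboloid and
$L=\cO(a,b)$ with $a,b\ge1$, we also admit the curves whose multiple components
are all \emph{rulings}, that is, fibres of one of the two projections.

\begin{definition}\label{regular}
The system $|L|$ is \emph{$\delta$-regular} if its general member is smooth and
\begin{enumerate}
\item for $k\le\delta$, the curves in $W_k$ that are not $k$-nodal form a set of
dimension at most $M-k-1$;
\item for $k<\delta$, the curves in $W_k$ that are not admissible form a set of
dimension at most $M-k-2$.
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
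(1) The systems $|\cO(d)|$ on $\PP^2$ and $|\cO(a,b)|$ on the hyperboloid, with
$d,a,b\ge1$, are $\delta$-regular for all $\delta$, and they satisfy
$\dim W_k\le M-k$.

To see this we use Zariski's theorem \cite{Za,CH,Va}. On these surfaces an
irreducible family of integral curves of class $D$ and geometric genus $g$ has
dimension at most $-K_SD+g-1$, and in case of equality its general member is
nodal. For $C=\sum m_iC_i$ put $r_i=-K_SC_i+g_i-1$. As $M=-K_SL+p_a-1$, we have
$\sum m_ir_i=M-\delta(C)$. So the curves of the same numerical type as $C$ form a
family of dimension at most
\[
\sum_i r_i=M-\delta(C)-\sum_i(m_i-1)r_i .
\]
Here $r_i\ge2$, except that $r_i=1$ for a ruling. This gives condition (2). A family
of dimension $M-\delta(C)$ consists of reduced curves whose components move
independently in families of maximal dimension. These families are invariant
under the identity component of the automorphism group of $S$, which acts
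transitively. By Kleiman's transversality theorem the general member is nodal,
which gives condition (1).

(2) If $L$ is $\delta$-very ample and $\delta\ge1$, then $|L|$ is $\delta$-regular.
Indeed, for $k\le\delta$, every member of a general $k$-dimensional subsystem is
either $k$-nodal or reduced of cogenus less than $k$ \cite[Proposition~2.1]{KST}.
This is condition (1). For $k=\delta$ it also shows that the nonreduced curves
have codimension at least $\delta+1$, which gives condition (2).
\end{example}

\begin{notation}\label{general}
For a finite set $A\subset S(\CC)$ let $\Lambda_A\subset|L|$ be the space of curves
through $A$. Let $|L|$ be $\delta$-regular. For $k<\delta$ let $B_k$ be the Zariski
closure of the set consisting of the curves in $W_k$ that are not admissible and
the curves in $W_{k+1}$ that are not $(k+1)$-nodal. Then $\dim B_k\le M-k-2$.

A configuration $P$ of $M-\delta$ points is \emph{general} if every curve in
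$W_\delta\cap\Lambda_P$ is $\delta$-nodal and
\begin{equation}\label{generic}
\dim(B_k\cap\Lambda_A)\le M-k-2-|A|\qquad\text{for all $k<\delta$ and $A\subset P$.}
\end{equation}
A set of negative dimension is understood to be empty. Passing through a general
point lowers the dimension of any family of curves. So these conditions hold on a
dense Zariski open subset of $S^{M-\delta}$.
\end{notation}

We will also use Brusotti's theorem \cite{Br}. Let $C$ be a nodal plane curve of
degree $d$, possibly reducible, with nodes $z_1,\dots,z_l$. Then near $C$ there is
a system of local coordinates on $|\cO(d)|$, beginning with $u_1,\dots,u_l$, such
that a nearby curve has a node near $z_i$ if and only if $u_i=0$, and has no other
singularities. The tangent space to $\{u_i=0\}$ at $C$ is given by the forms
vanishing at $z_i$. If $C$ is real, the coordinates can be chosen compatibly with
conjugation.

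\subsection{Families of circles}
The real part of the normalization of a reduced real curve $C$ is a disjoint union
of circles. We call them the \emph{circles of $C$}. Each comes with a map to
$S(\RR)$.

\begin{lemma}\label{bundle}
Let $X\subset\LR$ be a semialgebraic set of reduced curves of the same cogenus.
The circles of these curves form a locally trivial bundle over $X$, and their maps
to $S(\RR)$ form a continuous map on its total space.
\end{lemma}

\begin{proof}
Let $C\in X$, and apply Lemma~\ref{limits} to a sequence in $X$ tending to $C$.
Since $C$ is reduced, the limiting stable maps are birational onto distinct
components of $C$. So they are the normalization maps of these components. Hence
the components of the curves near $C$ correspond bijectively to those of $C$, and
their normalization maps vary continuously in the moduli spaces of stable maps.
These maps have no automorphisms, so they fit into a family pulled back from the
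universal ones, compatibly with conjugation. Locally its domains are induced from
the real Kuranishi families of the domains at $C$. These have smooth bases, and
Ehresmann's theorem applies to their real parts.
\end{proof}

Let $\pi:E\to Y$ be a bundle whose fibres are closed $r$-manifolds, and let
$U\subset Y$ be open. There is an integration map
\[
\pi_!:H^i(E,\pi^{-1}U)\longrightarrow H^{i-r}(Y,U).
\]
It is compatible with base change and composition, and it satisfies the projection
formula. Consequently integration over a fibre product sends $\alpha\times\alpha'$
to $\pi_!\alpha\cdot\pi'_!\alpha'$. For $r=0$ it is the transfer $\tr$ of a finite
covering, which commutes with the Steenrod squares \cite{KP}.

\section{Main theorems}\label{theorems}

The number of real points that we need is governed by the topology of $S(\RR)$.

\begin{notation}\label{ej}
For $d\ge1$ and $0\le\delta\le\binom d2$, let $e$ be the largest integer with
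$e\equiv d\pmod2$ and $\binom e2\le\delta$, and put $j=\delta-\binom e2$. Then
$0\le e\le d$ and $0\le j\le2e$.
\end{notation}

\begin{theorem}\label{main}
Let $|L|$ be $\delta$-regular and let $\Sigma$ be a connected component of
$S(\RR)$. Let $P$ be a general real configuration of $M-\delta$ points, $r$ of
which lie on $\Sigma$. Assume that one of the following holds:
\begin{enumerate}
\item $S=\PP^2$, $L=\cO(d)$, $\delta\le\binom d2$ and $r\ge2ej$;
\item $\chi(\Sigma)=0$ and $r\ge\delta$;
\item $\chi(\Sigma)<0$.
\end{enumerate}
Then $P$ lies on a real $\delta$-nodal curve in $|L|$ all of whose nodes are real.
In case \textup{(1)} with $j=0$ and $e<d$, this curve can be chosen irreducible.
\end{theorem}

If there are no multiple curves, we need neither regularity nor general points.

\begin{theorem}\label{reduced}
Assume that all curves in $|L|$ are reduced. Let $P$ be any real configuration of
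$M-\delta$ distinct points that satisfies \textup{(2)} or \textup{(3)} above. Then
$P$ lies on a real curve in $|L|$ of cogenus at least $\delta$.
\end{theorem}

\begin{corollary}\label{plane}
Let $0\le\delta\le\binom d2$, and let $P$ be a sufficiently general configuration
of $d(d+3)/2-\delta$ real points of $\PP^2$.
\begin{enumerate}
\item If $2ej\le d(d+3)/2-\delta$, then one of the $N^{d,\delta}$ curves through
$P$ is real and has only real nodes. As $d\to\infty$, the proportion of the values
of $\delta$ that satisfy this inequality tends to $\frac14\ln3=0.274\ldots$
\item For every $\delta$, one of the $N^{d,\delta}$ curves through $P$ is real.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{toric}
Let $\Delta$ be the lattice polygon of an ample line bundle on a smooth toric
surface with its standard real structure. Assume that all edges of $\Delta$ have
lattice length at least $\delta$. Let $P$ be a general real configuration of
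$\#(\Delta\cap\mathbb Z^2)-1-\delta$ points, $r$ of them real. Assume $r\ge8\delta$
if $\Delta$ is a triangle, and $r\ge\delta$ if it is a quadrilateral. Then $P$ lies
on a real $\delta$-nodal curve in the linear system of $\Delta$ which has only real
nodes and contains no toric divisor.
\end{corollary}

\begin{corollary}\label{K3}
Let $S$ be a real K3 or abelian surface whose complex N\'eron--Severi group is
generated by the ample real line bundle $L$. Let $\Sigma$ be a component of $S(\RR)$
which is a torus, and let $0\le2\delta\le\dim|L|$. Then any sufficiently general
$\dim|L|-\delta$ points of $\Sigma$ lie on a real irreducible curve in $|L|$ of
geometric genus $p_a-\delta$.
\end{corollary}

The two theorems are proved in Section~\ref{sweeping}. We first derive
Theorem~\ref{intro} and the corollaries from them.

\begin{proof}[Proof of Theorem~\ref{intro}]
Both linear systems are $\delta$-regular by Example~\ref{examples}(1).

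(1) The hypothesis gives $\delta\le d(d+3)/18$, and so $\delta\le\binom d2$. The
inequality
\begin{equation}\label{eight}
2ej\le 4e(e-1)+8j=8\delta
\end{equation}
is linear in $j$ and holds for $j=0$ and $j=2e$. Thus Theorem~\ref{main}(1) applies.

(2) The real part is a torus, so existence follows from Theorem~\ref{main}(2). For
the last claim take bidegree $(1,\delta)$. Then $P$ has $\delta+1$ points, and we
choose $\delta-1$ real points and one conjugate pair. A $\delta$-nodal curve of this
bidegree consists of $\delta$ rulings of one family and one ruling of the other. If
it passes through $P$, each of these rulings contains exactly one point of $P$. If
all nodes are real, then all the rulings are real. But a real ruling through a
nonreal point contains its conjugate as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{plane}]
(1) The first claim is Theorem~\ref{main}(1). For $e=xd$ we have
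$|P|=(1-x^2)d^2/2+O(d)$. So the inequality holds for
$d\min\bigl(2x,\frac{1-x^2}{4x}\bigr)+O(1)$ values of $j$. We sum over
$e\equiv d\pmod 2$ and divide by $\binom d2+1$. The limit is
\[
\int_0^{1/3}2x\,dx+\int_{1/3}^1\frac{1-x^2}{4x}\,dx=\frac{\ln 3}{4}.
\]

(2) If $\delta\le d-2$, then $e\le\binom e2+1$ gives
\[
2ej\le 2\Bigl(\tbinom e2+1\Bigr)j\le\frac{(\delta+1)^2}2
\le\frac{(\delta+2)(\delta+5)}2-\delta\le|P|,
\]
and (1) applies. Otherwise we use induction on $d$, the case $d=1$ being clear.
Take the line through two points of $P$, and a real $(\delta-d+1)$-nodal curve of
degree $d-1$ through the others. Their union has cogenus $\delta$. It is
$\delta$-nodal because $P$ is general.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{toric}]
We may assume $\delta\ge1$. The line bundle is $\delta$-very ample by \cite{DR}, so
Example~\ref{examples}(2) applies. If $\Delta$ has $v$ edges, the real part of the
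surface is connected of Euler characteristic $4-v$. For $v\ge4$ we use
Theorem~\ref{main}(2) or (3). For $v=3$ the surface is $\PP^2$, and we use
Theorem~\ref{intro}(1). The curves containing the divisor of an edge of length
$\ell$ have codimension $\ell+1>\delta$, so for general $P$ none of them passes
through $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{K3}]
All curves in $|L|$ are integral, and Theorem~\ref{reduced} gives a real one of
cogenus at least $\delta$ through the points. On a K3 or abelian surface the
integral curves of cogenus $k$ have codimension at least $k$ in $|L|$
\cite[Section~4]{DS}. So no curve of cogenus greater than $\delta$ passes through
$\dim|L|-\delta$ general points.
\end{proof}

\begin{remark}
Some real points are needed in the plane too. There are general configurations of
four conjugate pairs that lie on no real rational cubic \cite{Ko}. We do not claim
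that the bound $2ej$ is optimal. Our method says nothing about surfaces whose real
part consists of spheres.
\end{remark}

\section{Pseudoline curves}\label{pseudolines}

In this section $S=\PP^2$ and $L=\cO(d)$. A circle of a reduced real curve $C$ is a
\emph{pseudoline} if its class in $H_1(\RP^2)$ is nonzero. We allow it to have
self-intersections. Let $e(C)$ be the number of pseudolines of $C$.

\begin{lemma}\label{count}
We have $e(C)\equiv d\pmod2$, $e(C)\le d$ and $\binom{e(C)}2\le\delta(C)$.
\end{lemma}

\begin{proof}
The first two claims follow by intersecting with a general real line. Any two
pseudolines meet, and a point with $b$ branches has $\delta$-invariant at least
$\binom b2$. This gives the third.
\end{proof}

\begin{definition}
Let $0\le e\le d$ with $e\equiv d\pmod2$. Let $Y_e\subset\LR$ be the set of real
$\binom e2$-nodal curves with $e$ pseudolines, and let $Z_e$ be its closure.
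\end{definition}

By Lemma~\ref{bundle}, $Y_e$ is a union of connected components of the manifold of
real $\binom e2$-nodal curves. In particular $Y_e$ and $Z_e$ are semialgebraic. The
pseudolines of a curve in $Y_e$ cross pairwise exactly once, and the curve has no
other nodes. So all its nodes are real.

\begin{lemma}\label{irreducible}
If $e<d$, the curves in $Y_e$ are irreducible.
\end{lemma}

\begin{proof}
Every node is a crossing of two real branches. A nonreal component would meet its
conjugate in a node that is not of this kind, so all components are real. Suppose
that $C=C_1\cup C_2$, where $C_i$ has degree $d_i>0$ and $e_i$ pseudolines. Counting
the points of $C_1\cap C_2$ gives $d_1d_2=e_1e_2$. As $e_i\le d_i$, we get $e=d$.
\end{proof}

\begin{proposition}\label{cycle}
Let $k=\binom e2$. Then $w^{M-k}$ restricts to a nonzero class on $Z_e$.
\end{proposition}

\begin{proof}
For $e\le1$ we have $Z_e=\LR$ by Lemma~\ref{count}. So let $e\ge2$.

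(1) We show that $Z_e$ is a cycle modulo $2$ of dimension $M-k$. Triangulate
$W_k(\RR)$ compatibly with $Z_e$ and with the loci of reduced curves, of nodal
curves, and of each cogenus. By Example~\ref{examples}(1), the open simplices of
dimension $M-k$ consist of $k$-nodal curves. An open simplex $\sigma$ of dimension
$M-k-1$ consists either of reduced curves of cogenus $k$ or of $(k+1)$-nodal curves.
We have to show that an even number of the top simplices adjacent to $\sigma$ lie
in $Y_e$.

Suppose first that the curves in $\sigma$ have cogenus $k$. Since $W_k(\RR)$ is a
compact real algebraic set, the total number of top simplices adjacent to $\sigma$
is even \cite[Proposition~11.1.1]{BCR}. By Lemma~\ref{bundle} the number of
pseudolines is the same on all of them. So all or none of them lie in $Y_e$.

Now let $C\in\sigma$ be $(k+1)$-nodal. By Brusotti's theorem the adjacent top
simplices correspond to the choices of a real node $z$ of $C$ and of one of its two
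real smoothings. We compare the numbers of pseudolines of the two smoothings of
$z$.
\begin{itemize}
\item If $z$ is an isolated real point, it disappears or becomes a small oval. The
numbers agree.
\item If $z$ is a crossing of two different circles, each smoothing joins them into
one circle, whose class is the sum of their classes. The numbers agree.
\item If $z$ is a self-crossing of a circle $K$, it divides $K$ into two loops. One
smoothing separates these loops. The other gives a single circle homologous to $K$.
The numbers agree unless both loops are noncontractible.
\end{itemize}
In the exceptional case we call $z$ \emph{odd}. Then $K$ is contractible, and the
two smoothings have $e(C)$ and $e(C)+2$ pseudolines. These two numbers do not depend
on $z$. So it is enough to show that a contractible circle has an even number of
odd self-crossings.

Take a generic homotopy from such a circle to a small embedded one. The diagram
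changes by the three Reidemeister moves. The crossing in the first move cuts off a
contractible loop, so it is not odd. The two crossings in the second move cut off
homotopic loops, so both or neither are odd. The third move preserves the crossings
and the classes of their loops. Hence the number of odd crossings is even.

(2) We intersect $Z_e$ with a linear space of dimension $k$. Let $G$ be a real form
of degree $d-e$ defining a smooth curve without real points, with $G=1$ if $e=d$.
Choose $2e$ general real points, and let $\Lambda\subset\LR$ consist of the curves
$GF$, where $F$ has degree $e$ and vanishes at these points. Then
\[
\dim\Lambda=\frac{e(e+3)}2-2e=k.
\]

Let $GF\in Z_e\cap\Lambda$. A curve in $Y_e$ meets each real line that it does not
contain in at least $e$ real points, counted with multiplicity. This property passes
to limits. So $F$ has only real zeros on each real line that is not a component of
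$F$. Every nonreal point lies on a real line, and therefore $F$ is a product of real
linear forms. These $e$ lines contain $2e$ general points, so they join the points in
pairs. There are $(2e-1)!!$ such products $F$.

Fix one of them. The curve $GF$ is nodal, and its real nodes are the $k$ crossings
of the lines. By Brusotti's theorem, the nearby real curves in which these $k$ nodes
persist form a manifold $N$ of codimension $k$. The general member of $N$ has no
further nodes and has $e$ pseudolines, so $N\subset Z_e$. Conversely, a nearby curve
in $Y_e$ has $k$ real nodes, and so it lies in $N$. Thus $Z_e=N$ near $GF$.

A tangent vector common to $N$ and $\Lambda$ is given by a form $GF'$, where $F'$
vanishes at the $2e$ points and at the $k$ crossings. Then $F'$ has $e+1$ zeros on
each of the lines, so it is a multiple of $F$. Hence $\Lambda$ meets the cycle $Z_e$
transversally in $(2e-1)!!$ points. This number is odd, and $\Lambda$ is Poincar\'e
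dual to $w^{M-k}$.
\end{proof}

\section{Sweeping classes}\label{sweeping}

We return to an arbitrary pair $(S,L)$ and fix a component $\Sigma$ of $S(\RR)$.
For $q\in\Sigma$ we write $\Lambda_q$ for $\Lambda_{\{q\}}$. Evaluation at $q$ is a
section of $\cO(1)\otimes L_q$ on $\LR$, and it vanishes exactly on $\Lambda_q$. Its
localized Euler class
\[
\tau_q\in H^1(\LR,\LR\setminus\Lambda_q)
\]
maps to $w$ in $H^1(\LR)$. Concretely, take a path of curves with endpoints off
$\Lambda_q$ and lift it to a path of real sections $F_t$, $0\le t\le1$. Then $\tau_q$
has value $1$ on the path if and only if $F_0(q)$ and $F_1(q)$ have opposite signs.
For a finite set $Q\subset\Sigma$ we put $\tau_Q=\prod_{q\in Q}\tau_q$. This class has
support in $\Lambda_Q$.

We will repeatedly use the following rule. If $\alpha,\beta\in H^*(Y,U)$ have images
$\bar\alpha,\bar\beta$ in $H^*(Y)$, then
\begin{equation}\label{swap}
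\bar\alpha\,\beta=\alpha\beta=\alpha\,\bar\beta\quad\text{in }H^*(Y,U).
\end{equation}

\begin{definition}
Let $X\subset\LR$ be a semialgebraic set of reduced curves of the same cogenus. Let
$\cC\to X$ be the bundle of those circles that map to $\Sigma$, and let
$\nu:\cC\to\Sigma$ be the map of Lemma~\ref{bundle}. The bundle factors as
\[
\cC\xrightarrow{\ \pi\ }\widehat X\longrightarrow X,
\]
where $\widehat X$ is the finite covering of pairs (curve, circle) and $\pi$ is a
circle bundle. For $q\in\Sigma$ let $u_q$ be the generator of
$H^2(\Sigma,\Sigma\setminus q)$, and let $\widehat U_q\subset\widehat X$ be the
preimage of $X\setminus\Lambda_q$. We put
\[
\widehat\tau_q:=\pi_!\nu^*u_q\in H^1(\widehat X,\widehat U_q).
\]
Its image $o\in H^1(\widehat X)$ does not depend on $q$. We call $o$ the
\emph{sweeping class}.
\end{definition}

Over a loop in $\widehat X$ the circles form a torus or a Klein bottle $T$. The value
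of $o$ on the loop is the degree modulo $2$ of $\nu:T\to\Sigma$.

\begin{lemma}\label{trace}
On $X$ we have $\tau_q=\tr\widehat\tau_q$ and $w=\tr o$.
\end{lemma}

\begin{proof}
The second identity follows from the first. To prove the first we evaluate both
sides on loops and on paths with endpoints off $\Lambda_q$. On a loop both values are
independent of $q$, so we may move $q$ off the curve at the base point. Thus it is
enough to treat a path $C_t$, $0\le t\le1$, for all $q\in\Sigma\setminus(C_0\cup C_1)$.

As a function of $q$, the left side is the indicator function of the set where $F_0$
and $F_1$ have opposite signs. The right side is the local degree modulo $2$ of $\nu$
on the surface formed by the circles of the $C_t$. Both functions are locally
constant. Viewed as $2$-chains on $\Sigma$, both have as boundary the sum of the
one-dimensional parts of $C_0\cap\Sigma$ and $C_1\cap\Sigma$, because these curves are
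reduced. Since $\Sigma$ is connected, the two functions differ by a constant.

This constant is additive under subdivision of the path. For a short path there is a
point of $\Sigma$ that lies on none of the $C_t$, and both functions vanish there. So
the constant is zero.
\end{proof}

\begin{lemma}\label{pinning}
Let $q,q_1,q_2\in\Sigma$ with $q_1\ne q_2$.
\begin{enumerate}
\item If $\chi(\Sigma)<0$, then $o=0$.
\item If $\chi(\Sigma)=0$, then $o\,\widehat\tau_q=0$ in $H^2(\widehat X,\widehat U_q)$.
\item If $\Sigma=\RP^2$, then $o=0$ on the part of $\widehat X$ where the circle is not
a pseudoline, and $o\,\widehat\tau_{q_1}\widehat\tau_{q_2}=0$ in
$H^3(\widehat X,\widehat U_{q_1}\cup\widehat U_{q_2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a circle bundle over a circle, so that $\dim H_1(T)=2$. If
$\nu:T\to\Sigma$ has odd degree, then $\nu_*:H_1(T)\to H_1(\Sigma)$ is onto by
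Poincar\'e duality.

(1) Here $\dim H_1(\Sigma)\ge3$, so the degree is always even.

(2) Let $D$ be an open disc around $q$, and put $V=\nu^{-1}(D)\subset\cC$. A loop in
$V$ gives a surface $T$ with a section that maps into $D$. The section is a nonzero
element of the kernel of $\nu_*$. As $\dim H_1(\Sigma)=2$, the degree is even. Thus
$\pi^*o$ vanishes on $V$. The class $\nu^*u_q$ has support in the closed set
$\nu^{-1}(q)\subset V$. By excision $\pi^*o\cdot\nu^*u_q=0$ in cohomology with this
support. The projection formula gives the claim.

(3) Let $x\in H^1(T)$ be the pullback of the generator of $H^1(\RP^2)$. The degree of
$\nu$ is $x^2[T]$. If the fibre of $T$ is not a pseudoline, then $x$ comes from the
base circle and $x^2=0$. This is the first claim.

For the second, choose disjoint open discs $D_i$ around the $q_i$. Let
$V\subset\cC\times_{\widehat X}\cC$ be the open set of pairs $(t_1,t_2)$ with
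$\nu(t_i)\in D_i$. A loop in $V$ gives a surface $T$ with two disjoint sections, and
$x$ vanishes on both. If $T$ is a torus, then $x^2=0$. If $T$ is a Klein bottle, each
section has self-intersection $1$. The two sections then form a basis of $H_1(T)$, and
$x=0$. So $o$ vanishes on $V$. The product $\widehat\tau_{q_1}\widehat\tau_{q_2}$ is the
fibre integral of $\nu^*u_{q_1}\times\nu^*u_{q_2}$, which has support in $V$. We conclude
as in (2).
\end{proof}

The next proposition passes from a single circle to the whole curve.

\begin{proposition}\label{vanishing}
Let $X\subset\LR$ be a semialgebraic set of reduced curves of cogenus $k$, and let
$Q\subset\Sigma$ be a set of $m$ points. Then
\[
w\,\tau_Q=0\quad\text{in }H^{m+1}(X,X\setminus\Lambda_Q)
\]
in each of the following cases:
\begin{enumerate}
\item $S=\PP^2$, $L=\cO(d)$ and $m=2e$, where $e\ge0$, $e\equiv d\pmod 2$ and
$k<\binom{e+2}2$;
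\item $\chi(\Sigma)=0$ and $m=1$;
\item $\chi(\Sigma)<0$ and $m=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (3) follows from Lemmas~\ref{trace} and~\ref{pinning}(1). In case (2) we use
\eqref{swap} and Lemma~\ref{pinning}(2) to get
\[
w\,\tau_q=\tau_q^2=\Sq^1\tr\widehat\tau_q=\tr\Sq^1\widehat\tau_q
=\tr(o\,\widehat\tau_q)=0 .
\]

In case (1) write $Q=\{q_1,\dots,q_m\}$. Let $Y\to X$ be the $(m+1)$-fold fibre
product of $\widehat X$. A point of $Y$ is a curve with a list $c_0,\dots,c_m$ of its
circles, in which repetitions are allowed. Write $o(c_i)$ and $\tau_q(c_i)$ for the
pullbacks of $o$ and $\widehat\tau_q$ from the $i$-th factor. By Lemma~\ref{trace},
$w\tau_Q$ is the transfer of
\[
\alpha=o(c_0)\,\tau_{q_1}(c_1)\cdots\tau_{q_m}(c_m).
\]
We show that $\alpha$ vanishes on each connected component of $Y$. On such a
component it is fixed which of the $c_i$ coincide and which are pseudolines.

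The classes $\tau_{q_i}(c_0)$ and $\tau_{q_i}(c_i)$ are both defined relative to the
preimage of $X\setminus\Lambda_{q_i}$. So \eqref{swap} gives
\[
o(c_0)\,\tau_{q_i}(c_i)=o(c_i)\,\tau_{q_i}(c_0).
\]
The same identity holds for any two of the circles. Therefore the class $\alpha$ does
not change if we permute $c_0,\dots,c_m$ in the expression that defines it.

If some $c_i$ is not a pseudoline, we move it to the first place. Then $\alpha=0$ by
the first claim of Lemma~\ref{pinning}(3). Otherwise all $2e+1$ circles in the list are
pseudolines. By Lemma~\ref{count} the curve has at most $e$ pseudolines, so three of
the $c_i$ coincide. We move them to the first three places. Then $\alpha=0$ by the
second claim of Lemma~\ref{pinning}(3).
\end{proof}

On the hyperboloid two parallel rulings can collide in codimension one, and we need
the following supplement.

\begin{lemma}\label{rulings}
Let $S$ be the hyperboloid and $L=\cO(a,b)$ with $a,b\ge1$. Let $X\subset\LR$ be a
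semialgebraic set of admissible curves of cogenus $k$. Assume that each of them is a
limit of real $k$-nodal curves with only real nodes. Then $w\,\tau_q=0$ in
$H^2(X,X\setminus\Lambda_q)$ for every real point $q$.
\end{lemma}

\begin{proof}
Write an admissible curve as $C=C'+R_1+R_2$. Here $R_i$ is a sum of rulings of the
$i$-th family, and $C'$ is reduced and contains no ruling. On admissible curves of
cogenus $k$ this decomposition is continuous, and the class and cogenus of $C'$ are
locally constant. Indeed, by Lemma~\ref{limits} each component in a convergent sequence
tends to a multiple of an integral curve, with the same value of $\varepsilon$. If that
curve is a ruling, then the component has the class of a multiple of a ruling, and so
it is itself a ruling.

A nonreal ruling has no real points. If it is a component of a nodal curve in $|L|$, it
meets the rest of the curve, and so it carries a nonreal node. By continuity, $R_1$ and
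$R_2$ therefore consist of real rulings for all $C\in X$.

By the description in terms of signs we have $\tau_q=\tau'+\tau_1+\tau_2$, where the
three terms are the corresponding classes for $C'$, $R_1$ and $R_2$. Hence
\[
w\,\tau_q=\tau_q^2=\tau'^2+\tau_1^2+\tau_2^2 .
\]
The first term is zero by Proposition~\ref{vanishing}(2). If $R_i$ is empty, then
$\tau_i=0$. If it consists of $s>0$ rulings, then $\tau_i$ is pulled back from the pair
\[
\bigl(\operatorname{Sym}^s\RP^1,\ \operatorname{Sym}^s(\RP^1\setminus\{\mathrm{point}\})\bigr).
\]
The first space is homotopy equivalent to a circle and the second is contractible. So
this pair has $H^2=0$, and $\tau_i^2=0$.
\end{proof}

It remains to combine these relations over the successive strata.

\begin{lemma}\label{step}
Let $Z\subset\LR$ be compact and semialgebraic, and let $X\subset Z$ be open and
semialgebraic. Let $Q\subset\Sigma$ be a set of $m$ points with $w\,\tau_Q=0$ in
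$H^{m+1}(X,X\setminus\Lambda_Q)$. If $s\ge m+1$ and $w^s\ne0$ on $Z$, then
$w^{s-m-1}\ne0$ on $Z':=(Z\setminus X)\cap\Lambda_Q$.
\end{lemma}

\begin{proof}
The set $Z\setminus Z'$ is the union of the open sets $X$ and $Z\setminus\Lambda_Q$. By
excision $w\,\tau_Q=0$ in $H^{m+1}(Z\setminus Z',Z\setminus\Lambda_Q)$. So $w^{m+1}=0$ on
$Z\setminus Z'$. Suppose that $w^{s-m-1}=0$ on $Z'$. Then it also vanishes on an open
neighbourhood that deformation retracts to $Z'$. This neighbourhood and $Z\setminus Z'$
cover $Z$, and so the product $w^s$ is zero on $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (1) put $k_0=\binom e2$, $m=2e$ and $Z^{(k_0)}=Z_e$. In cases (2) and (3) put
$k_0=0$ and $Z^{(0)}=\LR$, with $m=1$ in case (2) and $m=0$ in case (3). In all cases
$r\ge m(\delta-k_0)$. So we can choose disjoint sets $Q_k\subset P\cap\Sigma$ of $m$
points each, for $k_0\le k<\delta$. Put
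\[
A_k=Q_{k_0}\cup\dots\cup Q_{k-1},\qquad s_k=M-k-|A_k|.
\]
Then $s_{k+1}=s_k-m-1$, and $s_\delta=|P\setminus A_\delta|\ge0$.

\medskip
\noindent{\bf Claim.} {\it For $k_0\le k\le\delta$ there is a compact semialgebraic set
$Z^{(k)}\subset\LR\cap\Lambda_{A_k}$ on which $w^{s_k}\ne0$, and in which the $k$-nodal
curves with only real nodes are dense.}
\medskip

For $k=k_0$ this holds by Proposition~\ref{cycle} in case (1), and trivially in the
other cases. Assume it for some $k<\delta$. Then $Z^{(k)}\subset W_k$. The set
\[
X=Z^{(k)}\setminus(W_{k+1}\cup B_k)
\]
is open in $Z^{(k)}$ and consists of admissible curves of cogenus $k$. We have
$w\,\tau_{Q_k}=0$ on $X$ by Proposition~\ref{vanishing}, or by Lemma~\ref{rulings} for
the hyperboloid. In case (1) we use here that $k<\delta<\binom{e+2}2$. By
Lemma~\ref{step}, $w^{s_{k+1}}\ne0$ on
\[
Z'=Z^{(k)}\cap(W_{k+1}\cup B_k)\cap\Lambda_{Q_k}.
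\]

Let $Z^{(k+1)}$ be the closure of $Z'\setminus B_k$. The difference
$Z'\setminus Z^{(k+1)}$ lies in $B_k\cap\Lambda_{A_{k+1}}$. By \eqref{generic} it has
dimension less than $s_{k+1}$. Hence $H^{s_{k+1}}(Z',Z^{(k+1)})=0$, and $w^{s_{k+1}}$ is
still nonzero on $Z^{(k+1)}$.

A curve in $Z'\setminus B_k$ is $(k+1)$-nodal, by the definition of $B_k$. It is a limit
of curves with $k$ real nodes, and distinct nodes tend to distinct nodes. So at least
$k$ of its nodes are real. Nonreal nodes come in pairs, so all of them are real. This
proves the claim.

The set $P\setminus A_\delta$ is invariant under conjugation. So the real curves through
it form a linear subspace of $\LR$ of codimension at most $s_\delta$. The class
$w^{s_\delta}$ vanishes on the complement of such a subspace, and therefore
$Z^{(\delta)}$ meets it. This gives a real curve $C\in W_\delta$ through $P$. It is
$\delta$-nodal because $P$ is general. Its nodes are real because it is a limit of
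curves with $\delta$ real nodes.

Finally, suppose that $j=0$ and $e<d$ in case (1). Then $C$ is a $\binom e2$-nodal
curve in $Z_e$. So it lies in $Y_e$, and it is irreducible by Lemma~\ref{irreducible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduced}]
Choose $m$, $Q_k$, $A_k$ and $s_k$ as above, with $k_0=0$, and put
$Z^{(k)}=\LR\cap W_k\cap\Lambda_{A_k}$. All curves in $X=Z^{(k)}\setminus W_{k+1}$ are
reduced of cogenus $k$. By induction, Proposition~\ref{vanishing} and Lemma~\ref{step}
give $w^{s_k}\ne0$ on $Z^{(k)}$ for all $k\le\delta$. As before, $Z^{(\delta)}$ contains
a curve through $P\setminus A_\delta$.
\end{proof}

\begin{thebibliography}{AMN}

\bibitem[AMN]{AMN} L.~Ambrozio, F.~C.~Marques and A.~Neves, \emph{Rigidity theorems
for the area widths of Riemannian manifolds}, arXiv:2408.14375.

\bibitem[BG1]{BG1} F.~Block and L.~G\"ottsche, \emph{Fock spaces and refined Severi
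degrees}, arXiv:1409.4868.

\bibitem[BG2]{BG2} F.~Block and L.~G\"ottsche, \emph{Refined curve counting with
tropical geometry}, Compos. Math. \textbf{152} (2016), 115--151.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem[Br]{Br} L.~Brusotti, \emph{Sulla ``piccola variazione'' di una curva piana
algebrica reale}, Rend. Accad. Lincei (5) \textbf{30} (1921), 375--379.

\bibitem[CH]{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any
genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[DS]{DS} T.~Dedieu and E.~Sernesi, \emph{Equigeneric and equisingular
families of curves on surfaces}, Publ. Mat. \textbf{61} (2017), 175--212.

\bibitem[DK]{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of real
algebraic varieties: du c\^ot\'e de chez Rokhlin}, arXiv:math/0004134.

\bibitem[DR]{DR} S.~Di~Rocco, \emph{Generation of $k$-jets on toric varieties},
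Math. Z. \textbf{231} (1999), 169--188.

\bibitem[FP]{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem[Ga]{Ga} A.~Gathmann, \emph{Tropical algebraic geometry},
arXiv:math/0601322.

\bibitem[GS]{GS} L.~G\"ottsche and V.~Shende, \emph{Refined curve counting on
complex surfaces}, arXiv:1208.1973.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Dimension, non-linear spectra and width}, Lecture
Notes in Math. \textbf{1317}, Springer, 1988, 132--184.

\bibitem[Gu]{Gu} L.~Guth, \emph{Minimax problems related to cup powers and Steenrod
squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem[IKS]{IKS} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Welschinger
invariant and enumeration of real rational curves}, Int. Math. Res. Not. (2003),
2639--2653; arXiv:math/0303378.

\bibitem[KP]{KP} D.~S.~Kahn and S.~B.~Priddy, \emph{Applications of the transfer to
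stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Examples of vanishing
Gromov--Witten--Welschinger invariants}, J. Math. Sci. Univ. Tokyo \textbf{22}
(2015), 261--278.

\bibitem[KST]{KST} M.~Kool, V.~Shende and R.~P.~Thomas, \emph{A short proof of the
G\"ottsche conjecture}, Geom. Topol. \textbf{15} (2011), 397--406.

\bibitem[MK]{MK} J.~Marx-Kuo, \emph{The $p$-widths of $\RP^2$}, arXiv:2501.13311.

\bibitem[Sh]{Sh} E.~Shustin, \emph{On higher genus Welschinger invariants of del
Pezzo surfaces}, arXiv:1404.1628.

\bibitem[Va]{Va} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta
Math. \textbf{102} (2000), 53--84.

\bibitem[We]{We} J.-Y.~Welschinger, \emph{Invariants of real symplectic
$4$-manifolds and lower bounds in real enumerative geometry}, Invent. Math.
\textbf{162} (2005), 195--234.

\bibitem[Za]{Za} O.~Zariski, \emph{Dimension-theoretic characterization of maximal
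irreducible algebraic systems of plane nodal curves of a given order $n$ and with a
given number $d$ of nodes}, Amer. J. Math. \textbf{104} (1982), 209--226.

\end{thebibliography}
\end{document}
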